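# Direct detection floors and the surviving scenario of stop decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light stop decaying through a higgsino into a bino was proposed as a natural SUSY scenario that survives the stop searches, with blind spots as a way around direct detection. We prove tree-level lower bounds on the Higgs and $Z$ couplings of the lightest MSSM neutralino that hold for complex bino and wino masses. For neutralino dark matter heavier than 50 GeV, comparison with LZ gives: (1) a chargino that can decay to an on-shell $W$ requires $|\mu|>450$ (400) GeV for $\tan\beta\ge10$ (5), blind spots included; (2) for $|\mu|\le300$ GeV, $\tan\beta\ge10$ and decoupled heavy Higgs bosons, no choice of gaugino masses or phases is allowed unless the neutralino mass exceeds $|\mu|-2$ GeV.

## I. Introduction

Supersymmetry (SUSY) can stabilize the weak scale and supply a dark matter particle. In the minimal model (MSSM), naturalness asks for a light stop and a light higgsino. The fine-tuning measure obeys $\Delta_{\rm EW}\ge2|\mu|^2/m_Z^2$, so the usual requirement $\Delta_{\rm EW}<30$ means $|\mu|\lesssim350$ GeV [1].

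Han, Nojiri, Takeuchi and Yanagida [2] studied such spectra after ATLAS saw a $3.3\sigma$ excess in its one-lepton stop search [3]. Direct decays to a bino or higgsino lightest supersymmetric particle (LSP) were disfavored, whereas

$$\tilde t_R\to b\tilde\chi_1^+,\qquad \tilde\chi_1^+\to W^+\tilde\chi_1^0,\tag{1}$$

with a higgsino-like chargino and a bino LSP, fitted the data at $2\sigma$. They identified this spectrum with natural SUSY. They applied direct detection limits for one sign of $M_1/\mu$ and noted that the other sign has a blind spot. The excess did not persist [4], but the question of whether such a spectrum can be natural and provide the dark matter does not depend on it.

Blind spots for real parameters were classified in Refs. [5–7]. Lower envelopes of the scattering rate have been found by scans [8], including scans over phases in which accidental cancellations are set aside [9]. The closest recent studies use the LZ data [10]:

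- Ref. [1] scans real bino-higgsino models with a 3 TeV wino.
- Ref. [11] examines blind spots in natural models with positive gaugino masses.
- Ref. [12] closes the $Z$ and $h$ funnels for a thermal relic.
- Ref. [13] bounds the gaugino masses for a higgsino LSP.

Each treats a slice of the parameter space. Outside these slices, bino-wino interference can suppress both couplings at once.

In this paper we bound that suppression over the whole neutralino parameter space. The new ingredient is an inequality that follows from the dark matter being the *lightest* neutralino. It gives closed-form floors, Eqs. (10)–(12), in which $M_1$ and $M_2$ do not appear. We know of no earlier bounds of this kind.

Section II collects the experimental input and Section III derives the floors. Section IV applies them to the stop scenario, and Section V concludes.

## II. Stop and dark matter searches

### A. Stop searches

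CMS now excludes stops up to 1325 GeV for a massless LSP [14]. Such limits assume fixed branching ratios and a fixed relation between the chargino mass and the other masses. We do not recast them. The only collider limit we use is the LEP bound $m_{\tilde\chi_1^\pm}>91.9$ GeV, which covers small mass splittings when the sneutrino is heavy [15].

### B. Direct detection constraints

Let $m$ be the LSP mass. Define $Q$ by $\mathcal L\supset(Q/v)\,h\bar\chi\chi$ with $v=246$ GeV, and let $X=\big||N_{13}|^2-|N_{14}|^2\big|$, where $N$ is the neutralino mixing matrix. We work at tree level and neglect squark exchange. The spin-independent (SI) and spin-dependent (SD) cross sections are [16,17]

$$\sigma^{\rm SI}=\frac{4m_r^2m_N^2f_N^2}{\pi v^4m_h^4}\,Q^2=3.6\times10^{-47}\,{\rm cm}^2\,\frac{m_r^2}{m_N^2}\frac{Q^2}{{\rm GeV}^2},$$

$$\sigma_n^{\rm SD}=\frac{3G_F^2m_r^2D_n^2}{2\pi}\,X^2=3.0\times10^{-38}\,{\rm cm}^2\,\frac{m_r^2}{m_N^2}\,X^2 .\tag{2}$$

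Here $m_r$ is the LSP-nucleon reduced mass. We take $f_N=0.29$ and $D_n=\Delta u_n-\Delta d_n-\Delta s_n=-1.16$, from the lattice inputs quoted in Ref. [12]. The SI formula assumes that the heavy Higgs bosons decouple. The SD formula does not.

We use two 90% C.L. limits from LZ [10]:

- $\sigma^{\rm SI}<2.2\times10^{-48}\,{\rm cm}^2$ at 40 GeV. This is the value quoted by the collaboration.
- $\sigma_n^{\rm SD}<5\times10^{-43}\,{\rm cm}^2$ at 50 GeV. This is an approximate value for the published curve, rounded upward. We have not checked it against the tabulated data, and Section IV A shows how much slack there is.

These limits extend to heavier masses. For a coupling $C=Q$ or $X$, the recoil spectrum is a fixed nuclear function times $\xi C^2\eta(v_{\min})/m$. Here $\xi$ is the LSP fraction of the local dark matter, and the halo integral $\eta$ is non-increasing. On a nucleus of mass $m_T$, the speed $v_{\min}=\sqrt{m_TE/2}\,(1/m+1/m_T)$ falls with $m$.

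At fixed $\xi C^2/m$, a heavier LSP therefore gives at least as many events at every recoil energy. We count a signal as excluded if it exceeds an excluded one at every energy. With masses in GeV, this gives for $m\ge50$

$$\sqrt\xi\,|Q|\le0.041\sqrt m,\qquad \sqrt\xi\,X\le5.9\times10^{-4}\sqrt m .\tag{3}$$

## III. Neutralino couplings

### A. Exact relations

Write $s=\sin\theta_W$ and $c=\cos\theta_W$. In the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$,

$$\mathcal M=\begin{pmatrix}M_1&0&-m_Zs\,c_\beta&m_Zs\,s_\beta\\0&M_2&m_Zc\,c_\beta&-m_Zc\,s_\beta\\-m_Zs\,c_\beta&m_Zc\,c_\beta&0&-\mu\\m_Zs\,s_\beta&-m_Zc\,s_\beta&-\mu&0\end{pmatrix}.$$

Opposite rephasings of the higgsinos and gauginos make $\mu$ positive, while $M_1$ and $M_2$ remain arbitrary complex numbers. The LSP is a unit vector $n=(n_B,n_W,n_d,n_u)$ with $\mathcal Mn=mn^*$. We assume $0<m<\mu$ and define

$$\kappa=\frac{m_Z^2}{\mu^2-m^2},\qquad b=\mu\sin2\beta,\qquad \rho=\frac bm .$$

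The zino and photino components are $z=cn_W-sn_B$ and $n_\gamma=cn_B+sn_W$.

We regard $\mathbb C$ as a real plane with inner product $x\cdot y={\rm Re}(x^*y)$, and introduce the symmetric operators

$$Kx=\kappa(mx+bx^*),\qquad G_ix=M_i^*x^*-mx .$$

The eigenvalues of $K$ are $k_\pm=\kappa(m\pm b)$, along the real and imaginary axes. Those of $G_i$ are $\pm|M_i|-m$.

The higgsino rows of $\mathcal Mn=mn^*$ give

$$n_d=-\frac{m_Z(\mu s_\beta z+mc_\beta z^*)}{\mu^2-m^2},\qquad n_u=\frac{m_Z(\mu c_\beta z+ms_\beta z^*)}{\mu^2-m^2}.\tag{4}$$

Hence $m_Z(c_\beta n_d-s_\beta n_u)=-w^*$, where $w=Kz$. The gaugino rows become

$$G_1n_B=-sw,\qquad G_2n_W=cw .\tag{5}$$

The scalar Higgs coupling is $Q=-\tfrac12{\rm Re}(n^T\,v\partial_v\mathcal M\,n)$, where the derivative acts only on $m_Z$. Inserting Eq. (4) into $Q$, $X$ and $|n|^2=1$ gives

$$Q=z\cdot Kz,\qquad X=|\cos2\beta|\,\kappa|z|^2,\tag{6}$$

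$$1=|n_\gamma|^2+(1+\kappa)|z|^2+\frac{2mQ}{\mu^2-m^2}.\tag{7}$$

For real parameters these relations reproduce the known blind spots [5,7].

So far $n$ could be any mass eigenstate. To select the lightest, consider the real quadratic form $q(x)={\rm Re}(x^T\mathcal Mx)-m|x|^2$ on $\mathbb C^4=\mathbb R^8$. Its eigenvalues are $\pm m_j-m$, where $m_j$ are the four neutralino masses. It has exactly four negative eigenvalues if and only if no mass lies below $m$.

The higgsino block of $q$ has eigenvalues $\pm\mu-m$, each twice, so it supplies two negative directions. Completing the square in that block, as in Eq. (4), leaves

$$S=x_B\cdot G_1x_B+x_W\cdot G_2x_W-\zeta\cdot K\zeta,\qquad\zeta=cx_W-sx_B .\tag{8}$$

By Sylvester's law of inertia,

$$m\ \text{is the lightest mass}\iff S\ \text{has exactly two negative eigenvalues}.\tag{9}$$

### B. LSP with arbitrary gaugino masses

Suppose $m>b$. We show that for all complex $M_1$ and $M_2$,

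$$\boxed{\;Q\ \ge\ \left[\frac{(1+\kappa/2)^2}{s^2\kappa\,(m-b)}+\frac{2m}{\mu^2-m^2}\right]^{-1}}\tag{10}$$

and

$$\boxed{\;X\ \ge\ |\cos2\beta|\left[\frac{1+\Gamma^2}{\kappa}+1+\frac{2m(m+b)}{\mu^2-m^2}\right]^{-1}}\tag{11}$$

where

$$\Gamma=\Big[1+\frac\kappa2(1+\rho)\Big]\cot\theta,\qquad\sin2\theta=\sqrt{1-\rho^2}\,\sin2\theta_W,\quad 0<\theta\le\theta_W.\tag{12}$$

*The gaugino masses.* Since $m>b$, the operator $K$ is positive definite. Suppose $|M_1|\le m$, and take the three-dimensional space in which $x_B$ is arbitrary and $x_W$ lies along the eigenvector of $G_2$ with eigenvalue $-|M_2|-m$. All three terms of $S$ are non-positive there. They vanish together only if $x_W=\zeta=0$, and then $x_B=0$ too. This contradicts Eq. (9).

Thus $|M_1|>m$, and likewise $|M_2|>m$. It follows that $G=G_1\oplus G_2$ is invertible and has two negative eigenvalues.

*An operator inequality.* Write $\zeta=Ax$. The matrix

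$$\begin{pmatrix}G&A^T\\A&K^{-1}\end{pmatrix}$$

has Schur complements $S=G-A^TKA$ and $T=K^{-1}-AG^{-1}A^T$. Let $\nu$ count negative eigenvalues. Inertia is additive over a block and its Schur complement [18], so $\nu(K^{-1})+\nu(S)=\nu(G)+\nu(T)$. This reads $0+2=2+\nu(T)$, and therefore

$$s^2G_1^{-1}+c^2G_2^{-1}\le K^{-1}.\tag{13}$$

*The sign of the interference.* Define

$$P_1=s^2\Big(G_1^{-1}+\frac1{2m}\Big),\quad P_2=c^2\Big(G_2^{-1}+\frac1{2m}\Big),\quad L=K^{-1}+\frac1{2m}.$$

Both $P_i$ are positive definite, because $|M_i|+m>2m$. Equation (13) says $P_1+P_2\le L$.

Put $y_i=P_iw$ and $y=y_1+y_2$. By Eq. (5),

$$y_1=-sn_B+\frac{s^2w}{2m},\qquad y_2=cn_W+\frac{c^2w}{2m},\qquad y=z+\frac w{2m}=Lw .$$

Since $0<P_1\le L$ implies $L^{-1}\le P_1^{-1}$, we obtain

$$y_1\cdot L^{-1}y_2=w\cdot(P_1-P_1L^{-1}P_1)\,w\ \ge\ 0.\tag{14}$$

In the metric $L^{-1}$, the bino and wino parts of the lightest state cannot interfere destructively.

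The vector $(-y_1/s,\,y_2/c)$ has zino component $y$ and photino component $n_\gamma$, so

$$\frac{|y_1|^2}{s^2}+\frac{|y_2|^2}{c^2}=|y|^2+|n_\gamma|^2.\tag{15}$$

Let $z_+={\rm Re}\,z$, $z_-={\rm Im}\,z$ and $r_\pm=1+\kappa(1\pm\rho)/2$. Then $y$ has components $r_\pm z_\pm$. The eigenvalues of $L$ are $\ell_\pm=r_\pm/k_\pm$, with $\ell_-\ge\ell_+$.

*The Higgs coupling.* Write $Q=Q_++Q_-$ with $Q_\pm=k_\pm z_\pm^2\ge0$. Equations (14) and (15), with $c>s$, give

$$r_+Q_++r_-Q_-=y\cdot L^{-1}y\ge\frac{|y_1|^2+|y_2|^2}{\ell_-}\ge\frac{s^2}{\ell_-}\big(|y|^2+|n_\gamma|^2\big).$$

From $r_\pm^2\ge1+\kappa(1\pm\rho)$ we also have $(1+\kappa)|z|^2\le|y|^2+\kappa\rho z_-^2$. Equation (7) then yields

$$1-\frac{2mQ}{\mu^2-m^2}\le\frac{r_-(r_+Q_++r_-Q_-)+s^2\kappa\rho\,Q_-}{s^2k_-}\le\frac{r_+r_-}{s^2k_-}\,Q .$$

The last step uses $r_+-r_-=\kappa\rho$ and $r_->s^2$. Since $r_+r_-\le(1+\kappa/2)^2$, Eq. (10) follows.

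*The $Z$ coupling.* Up to a positive factor, $L^{-1}x=x+\rho'x^*$, where $\rho'=(\ell_--\ell_+)/(\ell_-+\ell_+)\le\rho$. Equation (14) therefore implies $y_1\cdot y_2\ge-\rho|y_1||y_2|$. With $t_1=|y_1|/s$ and $t_2=|y_2|/c$,

$$|y|^2\ge s^2t_1^2+c^2t_2^2-2\rho sc\,t_1t_2\ge(t_1^2+t_2^2)\sin^2\theta .\tag{16}$$

The second inequality holds because the quadratic form has trace 1 and determinant $s^2c^2(1-\rho^2)=\sin^2\theta\cos^2\theta$.

By Eq. (15), $|n_\gamma|\le|y|\cot\theta\le\Gamma|z|$. Inserting this and $Q\le k_+|z|^2$ into Eq. (7), and using Eq. (6), proves Eq. (11).

We add four comments.

(1) *The condition $m>b$ cannot be relaxed.* For $m\le b$, take $M_1=M_2=-m$. The eigenvalues of $S$ are $-2m$, $0$, $-2m-k_+$ and $-k_-\ge0$. By Eq. (9) the photino is a lightest state, and it has $Q=X=0$. This is the blind spot of Refs. [5,7].

(2) *Equation (10) is sharp up to a relative $O(\kappa)$.* A real negative $M_1$ with a decoupled wino gives equality with $(1+\kappa/2)^2$ replaced by $1+s^2\kappa$. No wino mass or phase can do appreciably better than that familiar choice.

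(3) *The angle $\theta$ is optimal, and phases matter.* Let $e_{1,2}=e^{\pm i\varphi}$ with $\cos2\varphi=-\rho+\epsilon$ and small $\epsilon>0$. Take $M_i=(m+d_i)e_i^{*2}$ with $d_i=O(\kappa)$, and let $m_Z\to0$. To first order, the states $(n_B,n_W)=(-t_1e_1,t_2e_2)$ with real $t_i$ have mass matrix $m+H$, where

$$H_{ij}=d_i\delta_{ij}-a_ia_j\,e_i\cdot Ke_j,\qquad (a_1,a_2)=(s,c).$$

Because $H_{12}=-sc\,\kappa m\epsilon<0$, any positive $t$ becomes the nondegenerate ground state once the $d_i$ are chosen to give $Ht=0$. Taking the unit vector $t$ that minimizes the form in Eq. (16) gives $|z|^2\to\sin^2\theta+O(\epsilon)$.

For real parameters, $n$ can be taken purely real or purely imaginary. Equation (14) then gives $y_1\cdot y_2\ge0$, and $\theta$ may be replaced by $\theta_W$. At $\rho=0.7$, $\sin^2\theta=0.10$. For small $\kappa$, the true minimum of the SD rate is then five times lower than any scan over real parameters can find. We do not impose electric dipole moment limits, which could only shrink the parameter space.

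(4) *Heavy Higgs exchange can be included.* In the alignment limit, $H$ couples through $\partial m/\partial\beta=-2\kappa\mu\cos2\beta\,{\rm Re}\,z^2$. For $\tan\beta>1$, the SI amplitude is $z\cdot Kz$ with $b$ replaced by

$$b_H=b+\mu|\cos2\beta|\,\frac{m_h^2}{m_H^2}\,(f_d\tan\beta-f_u\cot\beta).$$

Here $f_d$ and $f_u$ are the shares of $f_N$ carried by down- and up-type quarks. For $b\le b_H<m$, the amplitude is at least $Q\,(m-b_H)/(m-b)$. This floor vanishes at the generalized blind spot of Ref. [6].

### C. LSP separated from the wino

A mass gap removes the photino exception. Let $b$ be arbitrary, and suppose $|M_2|\ge m+\Delta$ with $\kappa m\le2\Delta$. From $n_W=sn_\gamma+cz$ and Eq. (5),

$$n_\gamma=\cot\theta_W\big[(\kappa mG_2^{-1}-1)z+\kappa b\,G_2^{-1}z^*\big].$$

One eigenvalue of $G_2^{-1}$ lies in $(0,1/\Delta]$ and the other in $(-1/2m,0)$. Hence $\|\kappa mG_2^{-1}-1\|\le1+\kappa/2$. Also $\|G_2^{-1}\|=1/(|M_2|-m)\le1/\Delta$.

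The last step in the proof of Eq. (11) needed only $|n_\gamma|\le\Gamma|z|$. So Eq. (11) also holds with

$$\Gamma=(1+\kappa a)\cot\theta_W,\qquad a=\frac12+\frac b\Delta .\tag{17}$$

This version applies on the SI blind spots too.

## IV. Dark matter

We now take $\xi=1$ and $m\ge50$ GeV, with no assumption on how the dark matter was produced. Masses are in GeV, with $s^2=0.23$ and $m_Z^2=8315$, and we write $u=1/\kappa$.

Since $(m+b)/(\mu+m)\le(1+\sin2\beta)/2$, Eqs. (11) and (17) give

$$\frac{|\cos2\beta|}X\le4.35\,u+1+3.35\Big(2a+\frac{a^2}u\Big)+\frac{(1+\sin2\beta)\,m}{\mu-m}.\tag{18}$$

For $m>b$, Eq. (10) gives

$$\frac{\sqrt m}Q\le p\,g(u)+\frac{\sqrt m}{\mu-m},\qquad p=\frac{\sqrt m}{s^2(m-b)},\quad g(u)=u+1+\frac1{4u}.\tag{19}$$

The factor $p$ decreases with $m$ and increases with $b$, and $g$ is convex. By Eq. (3), a point is excluded if the right side of Eq. (19) is below 24.3.

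### A. Cascade through an on-shell $W$

An on-shell $W$ in Eq. (1) requires $m_{\tilde\chi_1^\pm}\ge m+m_W$. The smaller singular value of the chargino mass matrix is at most the norm of any row or column, so

$$|M_2|^2,\ \mu^2\ \ge\ m_{\tilde\chi_1^\pm}^2-2m_W^2\cos^2\beta.\tag{20}$$

For $\tan\beta\ge3$ this gives $|M_2|,\mu\ge m+75$. Then $u\ge1.578$ and $\kappa m<56$, and Eq. (18) applies with $\Delta=75$.

Suppose $\mu\le\mu_0$ and $\tan\beta\ge\tan\beta_0$, and let $a_0=\frac12+\mu_0\sin2\beta_0/75$. The right side of Eq. (18) is at most $A_0-B_0m^2$, where $B_0=4.35/m_Z^2$ and

$$A_0=B_0\mu_0^2+1+3.35\Big(2a_0+\frac{a_0^2}{1.578}\Big)+(1+\sin2\beta_0)\Big(\frac{\mu_0}{75}-1\Big).$$

The maximum of $\sqrt m\,(A_0-B_0m^2)$ is $\frac45A_0\,[A_0/(5B_0)]^{1/4}$. This gives the floors in Table I, each of which violates Eq. (3).

| $\tan\beta\ge$ | $\mu\le$ | $A_0$ | $10^4X/\sqrt m\ \ge$ |
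|---|---|---|---|
| 3 | 340 | 110.8 | 6.2 |
| 5 | 400 | 121.7 | 6.4 |
| 10 | 450 | 130.3 | 6.2 |
| 10 | 350 | 83.4 | 10.9 |

*Table I. SD floors when the chargino can decay to an on-shell $W$. The limit on the last column is 5.9.*

For $\tan\beta\ge10$ (5), the cascade thus needs $\mu>450$ (400) GeV, or $\Delta_{\rm EW}>48$ (38). This holds for all gaugino masses and phases that allow the decay, and for any heavy Higgs mass.

The last row measures the slack. For $\tan\beta\ge10$, the natural range stays excluded even if the SD limit is 3.4 times weaker than we assumed. Equivalently, it requires $\xi<0.3$. This margin matters because xenon spin responses differ by factors of two to three in rate, and a neutron-only limit describes $Z$ exchange only approximately [17].

### B. The region favored by the ATLAS excess

From here on we take $\tan\beta\ge10$, so that $b\le20\mu/101$, and we decouple the heavy Higgs bosons.

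Fix $m$ and let $m+2\le\mu\le\mu_*$, with $\mu_*$ given in Table II. Replace $b$ by its largest value, $20\mu_*/101$. The bracket in Eq. (10) is then convex in $u$, so only the two ends of the interval need checking.

At $\mu=m+2$, the floor exceeds 0.69 for $m=100$ and exceeds 1.1 for the other tabulated masses. The upper ends are listed in the table. Each interval is therefore excluded for all complex $M_1$ and $M_2$.

| $m$ | 100 | 150 | 200 | 260 | 300 | 350 | 500 | 700 |
|---|---|---|---|---|---|---|---|---|
| $\mu_*$ | 360 | 470 | 560 | 650 | 710 | 770 | 940 | 1140 |
| Floor on $Q$ at $\mu_*$ | 0.428 | 0.526 | 0.603 | 0.690 | 0.720 | 0.788 | 0.933 | 1.106 |
| Limit on $Q$ | 0.410 | 0.502 | 0.580 | 0.661 | 0.710 | 0.767 | 0.917 | 1.085 |

*Table II. SI exclusion of $m+2\le\mu\le\mu_*$. All entries are in GeV.*

The higgsino-like states have masses close to $\mu$. A stop must therefore be heavier than about $\mu_*$ to decay into a higgsino that is split from the LSP.

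Ref. [2] takes $\tan\beta=10$ and $\mu\simeq m_{\tilde t}-150$, and favors $m_{\tilde t}\simeq650$–$800$. For $\mu\le650$, $m\ge260$ and $\mu-m\ge75$, the right side of Eq. (19) is at most $0.535\times43.7+0.32<23.8$. This excludes the branch of the favored region with $m\simeq350$, for any phases and any wino mass.

By Eq. (10), the benchmarks $(m_{\tilde t},m)=(650,350)$ and $(750,300)$ of Ref. [2] exceed the allowed rate by factors of at least 20 and 3. The third benchmark, $(800,200)$, is not excluded by Eq. (3).

### C. Natural higgsino with any LSP

Finally, let $\mu\le300$ and $m\le\mu-2$, with no condition on the decay pattern. The LEP bound and Eq. (20) give $|M_2|,\mu>91$. There are three cases.

(1) $m\ge80$. Here $b\le59.41$, $p\le1.89$ and $0.0389\le u\le10.06$. If $u\le5$, then $g\le7.5$ and the right side of Eq. (19) is at most $14.2+8.7=22.9$. If $u>5$, then $g\le11.1$ and $\mu-m>69$, so it is at most 21.3.

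(2) $m<80$ and $\mu\le200$. Here $b\le39.61$, $p\le2.96$, $0.22\le u\le4.51$ and $\mu-m>11$. The right side of Eq. (19) is at most 17.4.

(3) $m<80$ and $\mu>200$. Here $4.04\le u\le10.53$ and $\kappa m<20$, so Eq. (18) applies with $\Delta=11$ and $a\le5.91$. Its last term is at most 0.8 and the rest is convex in $u$. Checking both ends gives $|\cos2\beta|/X<99$. Thus $X>0.0099$, whereas Eq. (3) requires $X<0.0053$.

All three cases are excluded. Only $m>\mu-2$ GeV remains, where the higgsinos are nearly degenerate with the LSP.

## V. Conclusion

We have derived lower bounds on the Higgs and $Z$ couplings of the lightest neutralino, for $m<|\mu|$, that are independent of the gaugino masses and phases. Such bounds exist exactly when $m>|\mu|\sin2\beta$, and ours are optimal as $\kappa\to0$. Below that threshold, a gap to the wino restores the bound on the $Z$ coupling.

For an LSP above 50 GeV that makes up the dark matter, we find: (1) the higgsino-to-bino stop cascade with an on-shell $W$ is incompatible with $\Delta_{\rm EW}<30$ for $\tan\beta\ge5$, even on a blind spot; (2) for $|\mu|\le300$ GeV, $\tan\beta\ge10$ and decoupled heavy Higgs bosons, only a compressed higgsino spectrum remains.

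The inequalities are exact at tree level, while the mass limits also depend on Eq. (3). Loop corrections are not included. For a light bino they reach 50% of the SI rate and 30% of the SD rate [12], and electroweak boxes also matter for a wino-rich LSP. The limits weaken for $\xi<1$ and do not apply to an unstable LSP.

We have not excluded the part of the region of Ref. [2] with $m_{\tilde t}\simeq800$ GeV and $m<260$ GeV. Its higgsino is already too heavy to be natural. It is better tested by the LHC stop and electroweakino searches [14,19], which for a light LSP reach higher masses than our bounds.

## References

[1] X. Wang and M. Abdughani, arXiv:2602.14088.

[2] C. Han, M. M. Nojiri, M. Takeuchi and T. T. Yanagida, arXiv:1609.09303.

[3] ATLAS Collaboration, ATLAS-CONF-2016-050.

[4] ATLAS Collaboration, JHEP 06 (2018) 108, arXiv:1711.11520.

[5] C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1211.4873.

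[6] P. Huang and C. E. M. Wagner, arXiv:1404.0392.

[7] T. Han, F. Kling, S. Su and Y. Wu, arXiv:1612.02387.

[8] Y. G. Kim, T. Nihei, L. Roszkowski and R. Ruiz de Austri, arXiv:hep-ph/0208069.

[9] M. Perelstein and B. Shakya, arXiv:1107.5048.

[10] LZ Collaboration, Phys. Rev. Lett. 135, 011802 (2025), arXiv:2410.17036.

[11] H. Baer, V. Barger and D. Sengupta, arXiv:2607.05648.

[12] Z. Bao, S. Bisal and J. Cao, arXiv:2610.10219.

[13] S. P. Martin, Phys. Rev. D 111, 075004 (2025), arXiv:2412.08958.

[14] CMS Collaboration, arXiv:2107.10892.

[15] LEP2 SUSY Working Group, notes LEPSUSYWG/01-03.1 and LEPSUSYWG/02-04.1.

[16] G. Jungman, M. Kamionkowski and K. Griest, Phys. Rept. 267, 195 (1996).

[17] S. Roy, P. Schwaller and C. E. M. Wagner, arXiv:2609.40234.

[18] E. V. Haynsworth, Linear Algebra Appl. 1, 73 (1968).

[19] P. Athron et al., arXiv:2609.12914.
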